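\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}

\begin{document}

\title{Short proofs of the structure and decay of non-radiative waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shen, Wang and Wei classified the weakly non-radiative free waves in all dimensions $d\geq 2$ and proved decay estimates for weakly non-radiative solutions of energy-critical wave equations in dimension 3, with no symmetry assumption. We give short proofs of both theorems by means of plane waves. The classification is obtained in odd and even dimensions at once, without assuming the radial case. The geometric $L^6$ inequality on which the decay theorem rested is derived, in a stronger form, from the Cauchy--Schwarz inequality and Plancherel's theorem.
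\end{abstract}

\section{Introduction}

\subsection{Background and main topics}

\paragraph{Channel of energy} Lower bounds for the energy that a wave keeps outside a light cone are a basic tool in the work of Duyckaerts--Kenig--Merle \cite{dkm13} on soliton resolution. The obstruction to such bounds comes from the \emph{$R$-weakly non-radiative} solutions, those of finite energy with
\[
 \lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{t,x}u(x,t)|^2\,dx=0 .
\]
Throughout, $R>0$ and solutions are real. We write $\mathbf{S}_L(u_0,u_1)$ for the free wave with data $(u_0,u_1)\in\dot H^1\times L^2(\Rm^d)$, and $P(R)$ for the space of data whose free wave is $R$-weakly non-radiative.

\paragraph{Non-radiative solutions} The radial elements of $P(R)$ were determined by Kenig--Lawrie--Liu--Schlag \cite{klls} for odd $d$ and by Li--Shen--Wei \cite{lswei} for even $d$. C\^ote--Laurent \cite{cl1} found all of $P(R)$ for odd $d$ by computing the kernel of an exterior Radon transform; for earlier work on such kernels see Quinto \cite{quinto}. Radial solutions of non-linear equations are studied in \cite{dkmdecay,cdkm}. C\^ote--Laurent \cite{cl2} show that for $d=3,5$ the small non-radiative solutions, radial or not, form a manifold tangent to $P(R)$.

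Our subject is the paper of Li--Shen--Wang--Wei \cite{lsww}, which has two main results. The first describes $P(R)$ for every $d\geq2$. It is deduced from the two radial classifications, applied to each spherical harmonic of degree $\nu$ in dimension $d+2\nu$. The second gives decay rates for non-linear non-radiative solutions when $d=3$. Its main input is the estimate
\begin{equation}\label{old}
 \sup_t\|\mathbf{S}_L(u_0,u_1)(t)\|_{L^6(|x|>r)}\lesssim (R/r)^{1/3}\|(u_0,u_1)\|_{\dot H^1\times L^2},\qquad (u_0,u_1)\in P(R).
\end{equation}
Li--Shen--Wang \cite{lswang} devote a separate paper to \eqref{old}. They expand the sixth power into an integral over six directions and control it by the geometry of pairs of triangles in an annulus.

\paragraph{Goals of this work} We prove both results in full (Propositions \ref{linear} and \ref{nonlinear}), assuming neither the radial classifications nor \eqref{old}. There are three simplifications.
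\begin{itemize}
 \item Testing against incoming and outgoing waves, in the sense of Lax--Phillips \cite{lp}, shows that each spherical harmonic component of an element of $P(R)$ is polyharmonic for $|x|>R$. The classification is thereby reduced to an Euler equation, whatever the parity of $d$.
 \item In dimension 3, only a band of directions of area $O(R/|x|)$ contributes to the value of a non-radiative free wave at $(x,t)$. This bounds the wave in $L^2_t$, and averaging in time turns that bound into \eqref{old}. The length of the average depends on the size of the function, as in the proofs of Sobolev inequalities by Hedberg \cite{hedberg} and Chemin--Xu \cite{cx}.
 \item One differential inequality gives the non-linear decay rate. It replaces the recursion lemma of \cite{lsww} and the subsequent improvement of the exponent.
\end{itemize}
From \cite{lsww} we keep the explicit solutions of Step two, the use of a polynomial inequality in Step three, the dyadic splitting of the radiation field, and the comparison with a free wave that leads to \eqref{compare}. The results quoted without proof are classical: the Funk--Hecke formula, Markov's inequality, the Strichartz estimates, and the basic facts on radiation fields in Theorem \ref{radiation}.

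\section{The characterization of $P(R)$}

Write $x=r\theta$ with $\theta\in\Sm^{d-1}$, and $\slashed\nabla=r^{-1}\nabla_\theta$. Fix an orthonormal basis $\{\Phi_k\}_{k\geq0}$ of $L^2(\Sm^{d-1})$ made of real homogeneous harmonic polynomials, of degrees $\nu_k$, with $\nu_0=0$. Then
\[
 -\Delta_{\Sm^{d-1}}\Phi_k=\lambda_k\Phi_k,\qquad \lambda_k=\nu_k(\nu_k+d-2),
\]
and $\lambda_k\geq1$ for $k\geq1$. The Funk--Hecke formula \cite{muller} says that, for continuous $K$, the function $\omega\mapsto\int_{\Sm^{d-1}}K(\theta\cdot\omega)\Phi_k(\theta)\,d\theta$ is a constant multiple of $\Phi_k$.

Put $\mu=\lfloor d/2\rfloor$ and $\epsilon=2\mu+1-d$, so that $\epsilon=0$ for odd $d$ and $\epsilon=1$ for even $d$. For a polynomial $P$ define
\[
 \|P\|_R^2=\int_0^{1/R}|P(z)|^2z^\epsilon\,dz=\int_R^\infty\big|r^{-\mu-1}P(1/r)\big|^2r^{d-1}\,dr .
\]
Call a sequence of pairs of polynomials $(P_k,Q_k)_{k\geq0}$ \emph{admissible} if
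\begin{equation}\label{form}
\begin{aligned}
 P_k&\in\operatorname{Span}\{z^{d-\mu+\nu_k-2j}:1\leq j\leq (d-\mu+\nu_k)/2\},\\
 Q_k&\in\operatorname{Span}\{z^{d-\mu-1+\nu_k-2j}:1\leq j\leq (d-\mu-1+\nu_k)/2\},
\end{aligned}
\end{equation}
where $j$ runs over integers, and
\begin{equation}\label{summable}
 \sum_{k\geq0}\big(\lambda_k\|P_k\|_R^2+\|zP_k'\|_R^2+\|Q_k\|_R^2\big)<\infty .
\end{equation}
The next proposition combines the odd- and even-dimensional statements of \cite[Section 2]{lsww}. For $d=2$ the elements of $\dot H^1$ are defined modulo constants, and \eqref{series} refers to a suitable representative of $u_0$.

\begin{proposition}\label{linear}
Let $d\geq2$. A pair $(u_0,u_1)\in\dot H^1\times L^2(\Rm^d)$ lies in $P(R)$ if and only if, for some admissible sequence,
\begin{equation}\label{series}
 u_0=\sum_{k\geq0}r^{-\mu}P_k(1/r)\Phi_k(\theta),\qquad u_1=\sum_{k\geq0}r^{-\mu-1}Q_k(1/r)\Phi_k(\theta),\qquad r>R .
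\end{equation}
Every admissible sequence occurs. The first series converges in $L^2(\Sm^{d-1})$ for each $r>R$, and the second in $L^2(|x|>R)$. Such data have the following properties.
\begin{itemize}
 \item[(i)] With convergence in $L^2(|x|>R)$,
 \[
  \nabla u_0=\sum_{k\geq0}r^{-\mu-1}\big\{P_k(1/r)\nabla_\theta\Phi_k-(\mu P_k+zP_k')(1/r)\,\Phi_k\,\theta\big\}.
 \]
 \item[(ii)] The squared $L^2(|x|>R)$ norms of $\slashed\nabla u_0$, $\partial_ru_0$ and $u_1$ are, respectively,
 \[
  \sum_{k\geq1}\lambda_k\|P_k\|_R^2,\qquad\sum_{k\geq0}\|\mu P_k+zP_k'\|_R^2,\qquad\sum_{k\geq0}\|Q_k\|_R^2 .
 \]
 \item[(iii)] If $R_1\geq2R$ and $u_0^*=u_0-r^{-\mu}P_0(1/r)\Phi_0$, then
 \begin{align*}
  \int_{|x|>R_1}|\partial_ru_0|^2dx&\lesssim_d\frac R{R_1}\int_{|x|>R}|\nabla u_0|^2dx,\\
  \int_{|x|>R_1}|\partial_ru_0^*|^2dx&\lesssim_d\frac R{R_1}\int_{|x|>R}|\slashed\nabla u_0|^2dx .
 \end{align*}
\end{itemize}
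\end{proposition}

\paragraph{Proof} Step one derives \eqref{series}, (i) and (ii) for data in $P(R)$. Step two is the converse, and Step three gives (iii).

\paragraph{Step one} Let $(u_0,u_1)\in P(R)$ and $u=\mathbf{S}_L(u_0,u_1)$. Fix $k$ and drop it from the notation. For $g\in H^\infty=\bigcap_nH^n(\Rm)$ consider the smooth free wave
\begin{align*}
 W_g(x,t)&=\int_{\Sm^{d-1}}g(x\cdot\omega+t)\Phi(\omega)\,d\omega\\
 &=\frac1{2\pi}\sum_\pm\int_{\Rm^d}e^{ix\cdot\xi\pm it|\xi|}\,\hat g(\pm|\xi|)\,\Phi(\pm\xi/|\xi|)\,|\xi|^{1-d}\,d\xi .
\end{align*}
The second line is Fourier inversion for $g$, followed by the substitution $\xi=\sigma\omega$ on $\pm\sigma>0$. By Plancherel's theorem the energy of $W_g$ is at most $C\int|\sigma|^{3-d}|\hat g(\sigma)|^2d\sigma$. Hence $\partial_t^nW_g=W_{g^{(n)}}$ has finite energy when $n\geq d$.

Take a test function $\phi=a(r)\Phi(\theta)$ with $a\in C_c^\infty((R,\infty))$. By Funk--Hecke, $\hat\phi(\sigma\omega)=b(\sigma)\Phi(\omega)$ for all $\sigma\in\Rm$, with $b$ rapidly decreasing. Define $f\in H^\infty$ by $\hat f(\sigma)=\pi(2\pi)^{-d}|\sigma|^{d-1}b(\sigma)$. The formula above then gives $W_f=\mathbf{S}_L(\phi,0)$. This wave vanishes for $|x|+|t|<R$ by finite speed of propagation. Applying the differential operator $\Phi(\nabla_x)$ at $x=0$, we find
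\[
 f^{(\nu)}(t)=\big(\Phi(\nabla_x)W_f\big)(0,t)=0,\qquad|t|<R .
\]
Thus $f^{(\nu)}=g_++g_-$, where $g_\pm\in H^\infty$ is supported in $\{\pm s\geq R\}$. For $n\geq\nu+d$ we obtain a splitting into free waves of finite energy,
\[
 \partial_t^n\mathbf{S}_L(\phi,0)=V_++V_-,\qquad V_\pm=\partial_t^{n-\nu}W_{g_\pm},\qquad V_\pm=0\ \text{ for }|x|<R\mp t .
\]
The pairing $\int\nabla_{t,x}u\cdot\nabla_{t,x}V_\pm\,dx$ does not depend on $t$. It tends to zero as $t\to\mp\infty$, by Cauchy--Schwarz and the hypothesis on $u$. So $u$ is orthogonal in the energy space to $\partial_t^n\mathbf{S}_L(\phi,0)$. Let $m=\nu+d$. For $n=2m-2$ and $n=2m-1$ the latter wave has data $(\Delta^{m-1}\phi,0)$ and $(0,\Delta^m\phi)$, whence
\[
 \int u_0\,\Delta^m\phi\,dx=\int u_1\,\Delta^m\phi\,dx=0 .
\]

As $a$ is arbitrary, the coefficients $c_i(r)=\int u_i(r\theta)\Phi(\theta)\,d\theta$, $i=0,1$, solve the Euler equation $L^mc_i=0$ on $(R,\infty)$, where
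\begin{equation}\label{euler}
 L=\partial_r^2+\frac{d-1}r\partial_r-\frac\lambda{r^2},\qquad Lr^\alpha=(\alpha-\nu)(\alpha+\nu+d-2)r^{\alpha-2}.
\end{equation}
The indicial roots are $\nu+2j-2$ and $2j-d-\nu$ for $1\leq j\leq m$. The negative ones belong to the second list only, and are simple. Therefore $c_i$ is a combination of negative powers $r^{2j-d-\nu}$ and of terms $r^\alpha$, $r^\alpha\log r$ with $\alpha\geq0$.

Now $c_0'$ and $c_1$ belong to $L^2(r^{d-1}dr)$. Looking at the leading term as $r\to\infty$, we see that $c_1$ contains only exponents $\leq-\mu-1$, and $c_0$ only exponents $\leq-\mu$ and possibly a constant. If $d\geq3$ or $\nu\geq1$, the constant is zero because $c_0/r\in L^2(r^{d-1}dr)$, by Hardy's inequality or by $\slashed\nabla u_0\in L^2$. If $d=2$ and $\nu=0$, we remove it by the choice of representative. Thus $c_0=r^{-\mu}P_k(1/r)$ and $c_1=r^{-\mu-1}Q_k(1/r)$, with $P_k,Q_k$ as in \eqref{form}.

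Expanding $u_0$ and $u_1$ in the eigenbasis $\{\Phi_k\}$ gives \eqref{series} and (i), and Parseval's identity gives (ii). Finally, (ii) implies \eqref{summable}, since $\lambda_k\geq1$ for $k\geq1$.

\paragraph{Step two} Take any admissible sequence. By orthogonality and \eqref{summable}, the series for $u_1$, for $u_0/r$ and for $\nabla u_0$ converge in $L^2(|x|>R)$. So the series for $u_0$ converges in $H^1$ of every annulus $R<|x|<R'$, and by the trace theorem in $L^2$ of every sphere. Let $(u_0,u_1)\in\dot H^1\times L^2(\Rm^d)$ be any extension of the sums, and $u$ its free wave.

Each partial sum in \eqref{series} is a finite combination of functions $\psi=r^{2j-d-\nu_k}\Phi_k(\theta)$. By \eqref{euler}, $\Delta^j\psi=0$ for $x\neq0$. Hence
\[
 \sum_{l=0}^{j-1}\frac{t^{2l}}{(2l)!}\Delta^l\psi\qquad\text{and}\qquad\sum_{l=0}^{j-1}\frac{t^{2l+1}}{(2l+1)!}\Delta^l\psi
\]
solve the wave equation for $x\neq0$, with data $(\psi,0)$ and $(0,\psi)$. For the exponents allowed by \eqref{form}, these solutions are homogeneous in $(x,t)$ of degree at most $-\mu$. Their gradients are therefore $O(|x|^{-\mu-1})$ on $|x|>R+|t|$. Since $2\mu+2>d$, their energy in that region tends to zero as $t\to\pm\infty$.

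Let $U_N$ be the combination of these solutions whose data are the $N$-th partial sums. The energy inequality outside the cone, applied to $u-U_N$, yields
\[
 \limsup_{t\to\pm\infty}\|\nabla_{t,x}u(t)\|_{L^2(|x|>R+|t|)}\leq\|\nabla_{t,x}(u-U_N)(0)\|_{L^2(|x|>R)} .
\]
The right side tends to zero as $N\to\infty$, so $(u_0,u_1)\in P(R)$.

\paragraph{Step three} We use the following inequality, proved in the Appendix.

\begin{lemma}\label{poly}
If $P$ is a polynomial of degree at most $n$ and $R_1\geq2R$, then
\[
 \|P\|_{R_1}^2+\|zP'\|_{R_1}^2\leq10(n+1)^2(R/R_1)\|P\|_R^2 .
\]
\end{lemma}

\noindent We have $\deg P_k<d+\nu_k$, and $(d+\nu_k)^2\lesssim_d\lambda_k$ for $k\geq1$. Consequently
\[
 \int_{|x|>R_1}|\partial_ru_0^*|^2dx=\sum_{k\geq1}\|\mu P_k+zP_k'\|_{R_1}^2\lesssim_d\frac R{R_1}\sum_{k\geq1}\lambda_k\|P_k\|_R^2 ,
\]
which by (ii) is the second estimate in (iii). To get the first, add the bound $\|\mu P_0+zP_0'\|_{R_1}^2\lesssim_d(R/R_1)\|\mu P_0+zP_0'\|_R^2$, which is the lemma applied to $\mu P_0+zP_0'$. \qed

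\section{Non-linear non-radiative solutions}

\paragraph{Assumptions} From now on $d=3$, and the equation is
\begin{equation}\label{nlw}
 \partial_t^2u-\Delta u=F(x,t,u),\qquad|F(x,t,u)|\leq C|u|^5 .
\end{equation}
As usual, a solution satisfies Duhamel's formula, with $(u,u_t)\in C(\Rm;\dot H^1\times L^2)$ and $u\in L^5_{\rm loc}(\Rm;L^{10})$. The Lipschitz condition on $F$ imposed in \cite{lsww} will not be needed.

\subsection{Preliminary results}

\paragraph{Strichartz estimates} If $p>2$, $1/p+3/q=1/2$ and $I\ni0$ is an interval, then, uniformly in $I$ (Ginibre--Velo \cite{gv}),
\begin{equation}\label{strichartz}
 \|w\|_{L^p(I;L^q)}+\|\nabla_{t,x}w\|_{L^\infty(I;L^2)}\lesssim_p\|\nabla_{t,x}w(0)\|_{L^2}+\|(\partial_t^2-\Delta)w\|_{L^1(I;L^2)} .
\end{equation}

\paragraph{Radiation fields} The following facts go back to Friedlander \cite{friedlander} and Lax--Phillips \cite{lp}. For this formulation see \cite{dkm19,lswei}.

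\begin{theorem}\label{radiation}
Every finite-energy free wave $v$ on $\Rm^3$ has a radiation field $G\in L^2(\Rm\times\Sm^2)$, determined by $r\partial_tv(r\theta,t)-G(r+t,\theta)\to0$ in $L^2(dr\,d\theta)$ as $t\to-\infty$. The map $v\mapsto G$ is a linear bijection, $\|\nabla_{t,x}v(t)\|_{L^2}^2=2\|G\|_{L^2}^2$, and for $r\geq0$
\begin{equation}\label{exterior}
 \sum_\pm\lim_{t\to\pm\infty}\int_{|x|>r+|t|}|\nabla_{t,x}v|^2dx=2S(r)^2,\qquad S(r):=\|G\|_{L^2(\{|s|>r\}\times\Sm^2)} .
\end{equation}
If $G$ is smooth and compactly supported, then
\begin{equation}\label{plane}
 v(x,t)=\frac1{2\pi}\int_{\Sm^2}G(x\cdot\omega+t,\omega)\,d\omega .
\end{equation}
\end{theorem}

\paragraph{Decay of linear non-radiative solutions} By \eqref{exterior}, $v$ is $\rho$-weakly non-radiative exactly when $G$ vanishes for $|s|>\rho$. So the first estimate below contains \eqref{old}.

\begin{lemma}\label{key}
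If the radiation field $G$ of a free wave $v$ vanishes for $|s|>\rho$, then
\begin{align}
 \int_{\Rm^3}|x|^2|v(x,t)|^6dx&\lesssim\rho^2\|G\|_{L^2}^6,&&t\in\Rm;\label{L6}\\
 \int_{|x|>r}|\partial_rv(x,0)|^2dx&\lesssim(\rho/r)\|G\|_{L^2}^2,&&r\geq\rho .\label{radial}
\end{align}
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $G$ is smooth, and we normalize $\|G\|_{L^2}=1$. Archimedes' formula
\begin{equation}\label{archimedes}
 \int_{\Sm^2}g(x\cdot\omega)\,d\omega=\frac{2\pi}{|x|}\int_{-|x|}^{|x|}g(s)\,ds
\end{equation}
shows that the band $\{\omega:|x\cdot\omega+t|\leq\rho\}$ has area at most $4\pi\rho/|x|$. Cauchy--Schwarz in \eqref{plane} therefore gives
\begin{equation}\label{band}
 |v(x,t)|^2\leq A\int_{\Sm^2}|G(x\cdot\omega+t,\omega)|^2d\omega,\qquad A=\rho/|x| .
\end{equation}
Integrating in time, we get $\int_\Rm|v(x,t)|^2dt\leq A$. Hence the averages
\[
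 v_h(x,t)=\frac1{2h}\int_{-h}^hv(x,t+\tau)\,d\tau
\]
satisfy $|v_h|^2\leq A/(2h)$. At a point where $v\neq0$ we thus have $|v-v_h|\geq|v|/2$ for all $h\geq2A/|v|^2$, and so
\begin{equation}\label{pointwise}
 \int_0^\infty|v-v_h|^2\frac{dh}{h^3}\geq\frac{|v|^2}4\int_{2A/|v|^2}^\infty\frac{dh}{h^3}=\frac{|x|^2|v|^6}{32\rho^2}.
\end{equation}
Since $v$ is a free wave, $\hat v_h(\xi,t)=\frac{\sin h|\xi|}{h|\xi|}\hat v(\xi,t)$. By Plancherel's theorem, the integral in $x$ of the left side of \eqref{pointwise} equals
\[
 \|\nabla v(t)\|_{L^2}^2\int_0^\infty\Big(1-\frac{\sin h}h\Big)^2\frac{dh}{h^3}\lesssim1 .
\]
This proves \eqref{L6}.

For \eqref{radial}, let $\tilde v$ be the free wave with radiation field $sG(s,\omega)$. Its energy is $O(\rho^2)$, and \eqref{plane} shows that $x\cdot\nabla v+v=\partial_t\tilde v$ at $t=0$. Also, \eqref{band} and \eqref{archimedes} give $\int_{\Sm^2}|v(\sigma\theta,0)|^2d\theta\leq2\pi\rho/\sigma^2$. Therefore
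\[
 \int_{|x|>r}|\partial_rv(x,0)|^2dx\leq2\int_{|x|>r}\frac{|\partial_t\tilde v(x,0)|^2+|v(x,0)|^2}{|x|^2}\,dx\lesssim\frac{\rho^2}{r^2}+\frac\rho r .\qedhere
\]
\end{proof}

To pass to arbitrary free waves, introduce the seminorms
\begin{gather*}
 \|v\|_{X(r)}=\sup_t\|v(t)\|_{L^6(|x|>r)},\qquad\|v\|_{Y(r)}=\|v\|_{L^5(\Rm;L^{10}(|x|>r))},\\
 \|v\|_{Z(r)}=\|\partial_rv(0)\|_{L^2(|x|>r)} .
\end{gather*}

\begin{corollary}\label{tail}
Let $0<\kappa<1/5$, and let $(N,\alpha)$ be one of the pairs $(X,1/3)$, $(Y,\kappa)$, $(Z,1/2)$. For every finite-energy free wave $v$, with $S$ as in \eqref{exterior}, and every $r>0$,
\[
 \|v\|_{N(r)}\lesssim_\alpha r^{-\alpha}\int_0^r\rho^{\alpha-1}S(\rho)\,d\rho .
\]
\end{corollary}

\begin{proof}
By \eqref{strichartz} we always have $\|v\|_{N(r)}\lesssim\|G\|_{L^2}$. If $G$ vanishes for $|s|>\rho$, where $\rho\leq r$, this improves to $\|v\|_{N(r)}\lesssim(\rho/r)^\alpha\|G\|_{L^2}$. For $X$ and $Z$ the improvement is Lemma \ref{key}. For $Y$ it follows from H\"older's inequality
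\[
 \|v\|_{Y(r)}\leq\|v\|_{X(r)}^{3\kappa}\|v\|_{L^pL^q}^{1-3\kappa},\qquad p=5(1-3\kappa)>2,\quad\frac1p+\frac3q=\frac12,
\]
and \eqref{strichartz}. Now split a general $G$ into its restrictions to $|s|>r$ and to $2^{-j}r<|s|\leq2^{1-j}r$, $j\geq1$. This gives $\|v\|_{N(r)}\lesssim\sum_{j\geq0}2^{-j\alpha}S(2^{-j}r)$. As $S$ is non-increasing, the sum is bounded by a multiple of the stated integral expression.
\end{proof}

\subsection{Statement and proof}

\begin{proposition}\label{nonlinear}
Suppose that $u$ solves \eqref{nlw} with data $(u_0,u_1)$ and is $R$-weakly non-radiative. Let $G$ be the radiation field of $v=\mathbf{S}_L(u_0,u_1)$, and let $0<\kappa<1/5$. The following hold for all large $r$, with constants that may depend on $u$, $F$ and $\kappa$.
\begin{itemize}
 \item[(a)] $\|G\|_{L^2(\{|s|>r\}\times\Sm^2)}\lesssim r^{-5\kappa}$. Equivalently, $\displaystyle\lim_{t\to\pm\infty}\int_{|x|>r+|t|}|\nabla_{t,x}v|^2dx\lesssim r^{-10\kappa}$.
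 \item[(b)] $\displaystyle\int_{|x|>r}|\partial_ru_0|^2dx\lesssim r^{-1}$.
 \item[(c)] $\displaystyle\sup_{t\in\Rm}\int_{|x|>r+|t|}|u(x,t)|^6dx\lesssim r^{-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $S$ in \eqref{exterior} is bounded, continuous and tends to zero. Hence
\[
 y(r):=r^{-\kappa}\int_0^r\rho^{\kappa-1}S(\rho)\,d\rho=\int_0^1\sigma^{\kappa-1}S(\sigma r)\,d\sigma
\]
tends to zero as $r\to\infty$ and satisfies $ry'=S-\kappa y$. By Corollary \ref{tail}, $\|v\|_{Y(r)}\lesssim y(r)$.

Fix a large $r\geq R$ and let $\chi$ be the indicator function of $\{|x|>r+|t|\}$. Let $w$ solve $(\partial_t^2-\Delta)w=\chi F(x,t,u)$ with zero data. By finite speed of propagation, $u=v+w$ for $|x|>r+|t|$. So by \eqref{strichartz} the continuous function $a(T)=\|\chi u\|_{L^5([-T,T];L^{10})}$ satisfies
\[
 a(0)=0,\qquad a(T)\leq C_0y(r)+C_0a(T)^5 .
\]
Since $y(r)$ is small, continuity forces $a(T)\leq2C_0y(r)$ for all $T$. Using \eqref{strichartz} again, we obtain
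\begin{equation}\label{wsmall}
 \sup_t\|\nabla_{t,x}w(t)\|_{L^2}\lesssim y(r)^5 .
\end{equation}
In the region $|x|>r+|t|$ we have $v=u-w$, and the energy of $u$ there tends to zero as $t\to\pm\infty$. Thus \eqref{exterior} and \eqref{wsmall} give
\begin{equation}\label{compare}
 S(r)\leq C_1y(r)^5\qquad\text{for all large }r .
\end{equation}

We claim that $y(r)\lesssim r^{-\kappa}$. This is clear if $G=0$. Otherwise $y>0$, and for large $r$
\[
 \frac d{dr}\Big[r^{-4\kappa}\Big(\frac1{y^4}-\frac{C_1}\kappa\Big)\Big]=4r^{-4\kappa-1}\Big(C_1-\frac S{y^5}\Big)\geq0 .
\]
The quantity in square brackets is eventually positive, because $y\to0$. Being non-decreasing, it stays above a positive constant, which proves the claim. Now \eqref{compare} and \eqref{exterior} give (a).

For the other two parts take $\kappa=1/6$. Then $S(\rho)\lesssim(1+\rho)^{-5/6}$, so $\int_0^\infty\rho^{\alpha-1}S(\rho)\,d\rho$ is finite for $\alpha=1/2$ and $\alpha=1/3$. Corollary \ref{tail} yields $\|v\|_{Z(r)}\lesssim r^{-1/2}$, which is (b), and $\|v\|_{X(r)}\lesssim r^{-1/3}$. By Sobolev's inequality and \eqref{wsmall},
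\[
 \|u(t)\|_{L^6(|x|>r+|t|)}\leq\|v\|_{X(r)}+\|w(t)\|_{L^6}\lesssim r^{-1/3}+r^{-5/6}
\]
uniformly in $t$, which is (c).
\end{proof}

\begin{remark}
Part (a) also holds for $\kappa=1/5$, a value excluded in \cite{lsww}. In the setting of Lemma \ref{key}, use $|v-v_h|^6$ in place of $|v-v_h|^2$ in \eqref{pointwise}. The Fourier multiplier of $v_h$ shows that $v_h(x,t)$ is the mean of $v(\cdot,t)$ over the sphere of radius $h$ about $x$. Jensen's inequality then gives
\begin{align*}
 \int|x|^2|v(x,t)|^{10}dx&\lesssim\rho^2\int_0^\infty\|v(t)-v_h(t)\|_{L^6}^6\frac{dh}{h^3}\\
 &\lesssim\rho^2\int_{\Rm^3}\|v(\cdot+\eta,t)-v(\cdot,t)\|_{L^6}^6\frac{d\eta}{|\eta|^5}\simeq\rho^2\|v(t)\|_{\dot B^{1/3}_{6,6}}^6 .
\end{align*}
Take square roots, integrate in $t$, and apply the Strichartz estimate $\|v\|_{L^3\dot B^{1/3}_{6,2}}\lesssim\|G\|_{L^2}$ of \cite{gv}. The result is $\|v\|_{Y(r)}\lesssim(\rho/r)^{1/5}\|G\|_{L^2}$. The rest of the argument is unchanged, and gives $S(r)\lesssim r^{-1}$.
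\end{remark}

\section{Appendix}

\paragraph{Polynomial estimates} The operator $J$ below is the one used in \cite{lsww}. We need only its eigenvalues, so no orthogonal polynomials have to be constructed.

\begin{proof}[Proof of Lemma \ref{poly}]
By scaling we may take $R=1$. Put $\delta=1/R_1\leq1/2$. Markov's inequality \cite[Section 5.1]{be} states that $\max_{[0,1]}|H'|\leq2N^2\max_{[0,1]}|H|$ for polynomials $H$ of degree at most $N$. Applied to $H(z)=\int_0^z|P(s)|^2s^\epsilon ds$ with $N=2n+2$, it gives
\[
 \|P\|_{R_1}^2=H(\delta)\leq8(n+1)^2\delta\,H(1)=8(n+1)^2\delta\,\|P\|_R^2 .
\]
Next, the operator $JP=-z^{-\epsilon}\big(z^{1+\epsilon}(1-z)P'\big)'$ satisfies
\[
 Jz^j=j(j+1+\epsilon)z^j-j(j+\epsilon)z^{j-1}.
\]
On polynomials of degree at most $n$ it is therefore triangular, with eigenvalues at most $n(n+2)$. Integration by parts shows that it is symmetric in $L^2([0,1];z^\epsilon dz)$. Since $z^2\leq2\delta z(1-z)$ on $[0,\delta]$,
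\[
 \|zP'\|_{R_1}^2\leq2\delta\int_0^1z^{1+\epsilon}(1-z)|P'|^2dz=2\delta\langle JP,P\rangle\leq2n(n+2)\delta\,\|P\|_R^2 .
\]
Adding the two bounds proves the lemma.
\end{proof}

\end{document}
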